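\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Fluctuations of outlier eigenvectors for arbitrary deformations of Wigner matrices in the whole supercritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
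\maketitle

\begin{abstract}
Let $M_N=W_N/\sqrt N+A_N$, where $W_N$ is a real or complex Wigner matrix with four moments and $A_N$ is any deterministic Hermitian matrix. Let $u$ be a unit eigenvector of $A_N$ for a simple eigenvalue $\theta$, and let $v$ be the unit eigenvector of $M_N$ of the same rank. We compute two numbers $\tau_N$ and $\eta_N$ from the spectrum of $A_N$. Assuming only that $\tau_N>0$ and $\eta_N/\tau_N\to0$, we find the asymptotic law of $(|\langle u,v\rangle|^2-\tau_N)/\eta_N$, jointly with that of the eigenvalue. The spike $\theta$ may approach the phase transition, at an edge or at a cusp, and it may approach other eigenvalues of $A_N$. The law is not universal in general, and it becomes universal when $\tau_N\to0$. For the Gaussian ensembles, the condition $\eta_N/\tau_N\to0$ is necessary even for $|\langle u,v\rangle|^2/\tau_N$ to tend to $1$. This extends a theorem of Capitaine and Donati-Martin on block diagonal deformations with a fixed spike.\\

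\noindent{\it Key words:} Deformed Wigner matrices; Outliers; Eigenvector overlaps; BBP transition; Method of characteristics.\\

\noindent Mathematics Subject Classification 2020: 60B20, 15B52, 60F05.
\end{abstract}

\section{Introduction}
The following notation is used throughout.
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. $\|\cdot\|_p$ is the $\ell^p$ norm of the entries, so that $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
\item $|D|$ is the matrix of the moduli of the entries of $D$. Inequalities between matrices are entrywise. The canonical basis is $(\be_i)$.
\item $\lambda_1(X)\ge\dots\ge\lambda_N(X)$ are the eigenvalues of a Hermitian matrix $X$.
\item $N$ tends to infinity along any infinite set of integers, and $a\lesssim b$ means $a=O(b)$.
\item $d_{LP}$ is the L\'evy--Prohorov distance between laws, and $X_N\simeq Y_N$ means $d_{LP}(X_N,Y_N)\to0$.
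\end{itemize}

\subsection{Wigner matrices}
We treat real symmetric ($\beta=1$) and complex Hermitian ($\beta=2$) matrices $W=W_N$ together.

\medskip\noindent{\bf (W)} The entries $W_{ij}$, $i\le j$, are independent and centered, with $\E W_{ii}^2=2/\beta$ and $\E|W_{ij}|^2=1$ for $i<j$. If $\beta=2$, then $\E W_{ij}^2=0$ for $i<j$. The variables $|W_{ij}|^4$, for all $i,j,N$, are uniformly integrable.

\medskip\noindent If the laws of the entries are fixed, the last condition just asks for a finite fourth moment. Gaussian entries give the G.O.E. and the G.U.E. For identically distributed entries, the spectral measure of $W_N/\sqrt N$ tends to the semicircle law on $[-2,2]$ and there are no outliers \cite{Wig,BY}.

\subsection{Deformed Wigner matrices}
We study
\[ M_N=\frac{W_N}{\sqrt N}+A_N .\]
Suppose for the moment that the spectral measure of $A_N$ tends to a compactly supported law $\nu$, and that all eigenvalues of $A_N$ approach its support, except for finitely many fixed spikes. A spike $\theta$ produces an outlier when $\tau(\theta)=1-\int(\theta-x)^{-2}d\nu(x)$ is positive \cite{CDFF}. This is the full rank form of the phase transition of \cite{BBP,Pe}. For a simple spike, the squared overlap between the eigenvectors of the spike and of the outlier tends to $\tau(\theta)$ \cite{C}.

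The fluctuations of the outlier are not universal \cite{CDF,CDF1}. For deformations of bounded rank, Knowles and Yin \cite{KY1,KY2} described them for arbitrary eigenvectors, almost down to the critical scale $N^{-1/3}$, and found a shift caused by the third moment. Full rank deformations of the G.U.E. are treated in \cite{CP}.

The fluctuations of the overlap were found by Capitaine and Donati-Martin \cite{CD}. They take complex entries satisfying a Poincar\'e inequality and $A_N=\diag(A_p,A_{N-p})$, where $A_p$ is a fixed matrix carrying a simple spike with $\tau(\theta)>0$. On the scale $N^{-1/2}$, the overlap then fluctuates like a linear form in the $p\times p$ corner of $W_N$ plus an independent Gaussian variable.

Related theorems are known for low rank signal plus noise matrices \cite{BDW}, for diverging spikes \cite{FFHL,BCH}, and for spiked covariance matrices under a weak tail condition \cite{PZHB}. The closest to ours in range is that of Bao, Ding, Wang and Wang \cite{BDWW}, on finite rank perturbations of the identity covariance matrix. They assume moments of all orders, allow the spike to come within $N^{-1/3+c}$ of the threshold, and find chi-square terms created by the other spikes. Inside the critical window, the law of the overlap was obtained for finite rank deformations of Gaussian ensembles \cite{BW,BWZ}. We know of no earlier limit law for the overlap of a nearly critical spike of a full rank deformation.

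\subsection{Main results}
We assume no block structure, no bound on $\|A_N\|$, no limiting spectral measure and no fixed gap.

\medskip\noindent{\bf (A)} $A_N$ is a deterministic Hermitian matrix, real if $\beta=1$, and $\theta=\lambda_{i_0}(A_N)$ is a simple eigenvalue with unit eigenvector $u$. The index $i_0$, the eigenvalue $\theta$ and the vector $u$ may depend on $N$.

\medskip\noindent List the other eigenvalues $\theta_1,\dots,\theta_{N-1}$ by increasing distance from $\theta$. Let $a_0=u,a_1,\dots,a_{N-1}$ be corresponding orthonormal eigenvectors, real if $\beta=1$. Put
\[ b_j=\frac1{\sqrt N(\theta-\theta_j)},\qquad s_{n,N}=\sum_{j\ge1}b_j^n,\qquad \rho_N=\theta+\frac{s_{1,N}}{\sqrt N},\qquad \tau_N=1-s_{2,N}.\]
Our only condition on the spectrum is the following.

\medskip\noindent{\bf (S)} $\tau_N>0$ and $\eps_N:=\eta_N/\tau_N\to0$, where $\eta_N:=(s_{4,N}+2s_{3,N}^2/\tau_N)^{1/2}$.

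\medskip\noindent Let $v$ be a unit eigenvector of $M_N$ for $\lambda_{i_0}(M_N)$. We look for the law of
\[ \cX_N=\Big(\sqrt{N/\tau_N}\,\big(\lambda_{i_0}(M_N)-\rho_N\big),\ \eta_N^{-1}\big(|\langle u,v\rangle|^2-\tau_N\big)\Big).\]

The nearest neighbours of $\theta$ may have to be treated apart. For an integer $k\ge0$ and real $w,w'$ near $0$, set
\begin{equation}\label{defB}
B(w)=\sum_{j>k}\frac{b_j}{1+wb_j}\,a_ja_j^*,\qquad \kappa(w,w')=\frac1{1-\Tr B(w)B(w')}.
\end{equation}
Let $Z(w)$ be a centered Gaussian process of Hermitian matrices, independent of $W$. Its entries are independent up to symmetry, real if $\beta=1$, and circularly symmetric off the diagonal if $\beta=2$. Their covariances are, for $i\ne j$,
\[ \E Z_{ij}(w)\overline{Z_{ij}(w')}=\kappa(w,w')-1,\qquad
\E Z_{ii}(w)Z_{ii}(w')=\frac2\beta\Big(\kappa(w,w')-1-\sum_jB_{jj}(w)B_{jj}(w')\Big).\]
Expanding $\kappa$ in a geometric series shows that both kernels are positive semidefinite. With $\mu_{ij}=\E(W_{ij}|W_{ij}|^2)$ for $i\ne j$ and $\mu_{ii}=0$, define the Hermitian matrix $\Xi(w)$ by
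\begin{align*}
\Xi_{ij}(w)&=W_{ij}+\mu_{ij}B_{ii}(w)B_{jj}(w)+Z_{ij}(w)\qquad(i\neq j),\\
\Xi_{ii}(w)&=W_{ii}+\sum_{j\ne i}(|W_{ij}|^2-1)B_{jj}(w)+Z_{ii}(w).
\end{align*}
Finally let
\[ \Psi_N^{(k)}=\Big(\sqrt{\tau_N}\,u^*\Xi(0)u,\ \ \frac1{\eta_N}\Big[u^*\big(2s_{3,N}\Xi(0)+\tau_N\Xi'(0)\big)u+\sum_{j=1}^kb_j^2\big(1-\tau_N|a_j^*\Xi(0)u|^2\big)\Big]\Big).\]

\begin{theorem}\label{thmgen}
Assume {\bf (W)}, {\bf (A)} and {\bf (S)}. Then $\lambda_{i_0}(M_N)$ is simple with probability tending to one, and the following hold.
\begin{itemize}
\item[(i)] If $b_1^2=o(\eta_N)$, then $\cX_N\simeq\Psi_N^{(0)}$.
\item[(ii)] If $b_j^2/\eta_N$ converges for each fixed $j$, then $\lim_{k\to\infty}\limsup_{N\to\infty}d_{LP}(\cX_N,\Psi_N^{(k)})=0$.
\end{itemize}
\end{theorem}

Since $b_j^2\le\eta_N$, every subsequence has a further subsequence to which (ii) applies. Thus the theorem describes all limit laws of $\cX_N$. Near the phase transition, the dependence on the law of the entries and on the eigenvectors of $A_N$ disappears.

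\begin{theorem}\label{thmuniv}
Assume {\bf (W)}, {\bf (A)} and {\bf (S)}. If $\tau_N\to0$, or if $W_N$ is a G.O.E. or G.U.E. matrix, then
\[ \cX_N\simeq\Big(g,\ \ \frac1{\eta_N}\Big[\frac{s_{3,N}}{\sqrt{\tau_N}}(g+g')+\sum_{j=1}^{N-1}b_j^2(1-|g_j|^2)\Big]\Big).\]
Here $g$ and $g'$ are $\mathcal N(0,2/\beta)$, the $g_j$ are standard real ($\beta=1$) or complex ($\beta=2$) Gaussian variables, and all are independent.
\end{theorem}

The range {\bf (S)} cannot be enlarged, since outside it even the first order asymptotics fail.

\begin{theorem}\label{thmsharp}
Let $W_N$ be a G.O.E. or G.U.E. matrix, and assume {\bf (A)} and $\tau_N>0$. Then $|\langle u,v\rangle|^2/\tau_N\to1$ in probability if and only if $\eps_N\to0$.
\end{theorem}

\begin{remark} Here are some special cases.
\begin{enumerate}
\item In the setting of \cite{CD}, $\eta_N$ is of order $N^{-1/2}$ and $b_1^2=O(1/N)$, so Theorem \ref{thmgen}(i) applies. As $u$ has bounded support, the bracket in $\Psi_N^{(0)}$ is asymptotically $2s_{3,N}u^*Wu$ plus an independent centered Gaussian variable of variance
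\[ \eta_N^2-4s_{3,N}^2+(\E|W_{12}|^4-2)\,\|u\|_4^4\sum_j\big[(2s_{3,N}B(0)-\tau_NB(0)^2)_{jj}\big]^2 .\]
This is the main theorem of \cite{CD}.
\item (Edge.) Let $\theta$ stay away from the other eigenvalues, and let $\sqrt N|s_{3,N}|$ stay away from $0$. Then {\bf (S)} reads $N^{1/3}\tau_N\to\infty$, with no loss in the exponent and no logarithm. The overlap fluctuates on the scale $(N\tau_N)^{-1/2}$.
\item (Cusp.) Let $\theta=0$, and let the other eigenvalues be $\pm d$ with equal multiplicities, where $d\downarrow1$. The outlier lies in a closing gap. Here $s_{3,N}=0$, {\bf (S)} reads $N^{1/2}\tau_N\to\infty$, and the scale remains $N^{-1/2}$.
\item (Close spikes.) In the situation of 2, let $\tau_N$ stay away from $0$ and add one eigenvalue at distance $d\to0$ from $\theta$. Then {\bf (S)} reads $N^{1/2}d\to\infty$. The quadratic term $j=1$ is negligible if $N^{1/4}d\to\infty$ and dominant if $N^{1/4}d\to0$.
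\end{enumerate}
\end{remark}

\begin{remark}
The fourth moment is needed too. Take identically distributed off-diagonal entries and $A_N=\theta\be_1\be_1^*$. If $\theta\to\infty$ fast enough, second order perturbation theory shows that the second coordinate of $\cX_N$ is $-(N-1)^{-1/2}\sum_{j>1}(|W_{1j}|^2-1)+o_\PP(1)$. This is tight only if $\E|W_{12}|^4<\infty$.
\end{remark}

We do not treat multiple eigenvalues $\theta$, nor the law in the critical window, where $\eps_N$ is of order one. The necessity of {\bf (S)} is proved for Gaussian entries only.

As in \cite{CD}, a Schur complement reduces the problem to quadratic forms in a resolvent. We control this resolvent at a \emph{real} point, which moves along a characteristic of Pastur's equation \cite{Pa} while the entries of $W$ are switched on at independent uniform times. Characteristics were used for non-Gaussian Wigner matrices in \cite{vSW}, and interpolation by mixtures of laws in \cite{KY3}. Our expansion is a relative of the cumulant expansion of \cite{KKP}. The additional ingredient is a one-sided inequality, Lemma \ref{leminterp}, which replaces a stopping time argument. It avoids truncation and union bounds, and this is why $\eps_N$ may tend to $0$ arbitrarily slowly.

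Section \ref{secprelim} contains preliminaries, and the resolvent is studied in Section \ref{secres}. Theorems \ref{thmgen} and \ref{thmuniv} are proved in Section \ref{secproofs}, and Theorem \ref{thmsharp} in Section \ref{secsharp}. The Appendix proves Lemma \ref{leminterp}.

\section{Preliminaries}\label{secprelim}
\subsection{Basic inequalities}
An \emph{edge} is a pair $e=(i,j)$ with $i\le j$, and $W_e=W_{ij}$. For a scalar $\zeta$, real if $i=j$ or $\beta=1$, let $\zeta_e$ be the Hermitian matrix with $\zeta$ at $(i,j)$, $\bar\zeta$ at $(j,i)$ and zeros elsewhere. Put
\[ \NN(D)=\|D\|_4+\|\diag D\|_2,\qquad\text{so that}\qquad \NN(yz^*)\le2\|y\|_4\|z\|_4 .\]

\begin{lemma}\label{lemmono}
If $|\zeta|=1$, then $\Tr(\zeta_eD_1\cdots\zeta_eD_n)$ is a sum of at most $2^n$ \emph{monomials}. Up to a phase, a monomial is a product of one entry of each $D_m$. These entries split into \emph{single factors}, located at $(i,j)$ or $(j,i)$, and \emph{pairs}, made of one entry at $(i,i)$ and one at $(j,j)$. Moreover:
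\begin{itemize}
\item[(a)] If $|D_m|\le\cM$ for all $m$, with $\cM$ symmetric, then each monomial is bounded by $\ell_e(\cM)^n$, where $\ell_e(\cM)=\cM_{ij}+\sqrt{\cM_{ii}\cM_{jj}}$. We have $\sum_e\ell_e(\cM)^4\le\NN(\cM)^4$.
\item[(b)] Each monomial of degree $3$ has a single factor. If this factor comes from $D_3$, say, then the sum over $e$ of the moduli of the monomial is at most $\NN(D_1)\NN(D_2)\|D_3\|_2$.
\end{itemize}
\end{lemma}
\begin{proof}
If $i=j$, call all factors single. If $i\ne j$, each $\zeta_e$ carries $i$ once and $j$ once, so the positions $(i,i)$ and $(j,j)$ occur equally often. This gives (a). The product of two single factors, or of a pair, taken from $D_1$ and $D_2$ has $\ell^2$ norm in $e$ at most $\NN(D_1)\NN(D_2)$. So (b) follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{An interpolation inequality}
Below, $X$ ranges over Hermitian matrices, real if $\beta=1$. For a smooth function $f$ of $X$, put
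\[ f_e^{[n]}(X;\zeta)=\frac1{n!}\frac{d^n}{ds^n}f(X+s\zeta_e)\Big|_{s=0},\qquad |f_e^{[n]}(X)|=\sup_{|\zeta|=1}|f_e^{[n]}(X;\zeta)| .\]
Let $\cP_e^nf(X)=\E f_e^{[n]}(X;W_e)$. This is a differential operator of order $n$ with constant coefficients. For $t\in[0,1]$, define
\[ \cK_e=\cP_e^2+\cP_e^3+\cP_e^4-t\,(\cP_e^2)^2,\qquad \cK=\sum_e\cK_e,\qquad \cD=\partial_t+\sum_e\cP_e^2 .\]
Let $\Omega_t$ be sets of matrices. A family of positive measurable functions $\Lambda_e=\Lambda_e(t,X)$, defined for $X\in\Omega_t$, is \emph{admissible} if $\sum_e\Lambda_e^4\lesssim1$ and $\max_e\Lambda_e=o(1)$. Here and below, all estimates are uniform in $t\in[0,1]$ and $X\in\Omega_t$.

\begin{lemma}\label{leminterp}
Assume {\bf (W)}. Let $\psi(t,X)$ be smooth, with $0\le\psi\lesssim1$, with $\partial_t\psi$ bounded for each $N$, and with $\operatorname{supp}\psi(t,\cdot)\subset\Omega_t$. Put $F=\psi^{12}$. Suppose that, for an admissible family $\Lambda$,
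\begin{itemize}
\item[(a)] $|\psi_e^{[n]}(t,X+\zeta_e)|\lesssim\Lambda_e(t,X)^n$ for $X\in\Omega_t$, $|\zeta|\le1/\Lambda_e(t,X)$ and $1\le n\le5$;
\item[(b)] $X+\zeta_e\in\Omega_t$ whenever $X\in\operatorname{supp}\psi(t,\cdot)$ and $|\zeta|\le2$;
\item[(c)] $(\partial_t+\cK)F(t,X)\ge-h_N(t)$ for all $t$ and $X$, where $\int_0^1h_N(t)\,dt\to0$.
\end{itemize}
Then $\E F(1,W)\ge F(0,0)-o(1)$.
\end{lemma}

\section{The resolvent along a real characteristic}\label{secres}
\subsection{Setting}
Assume {\bf (W)}, {\bf (A)} and {\bf (S)}. Put $A=\sqrt N(A_N-\theta)$. Then $\sqrt N(M_N-\theta)=A+W$, $Au=0$ and $Aa_j=-a_j/b_j$. Let $k=k_N$ satisfy $k^2\eps_N\to0$, and let $k_0\le k$ be independent of $N$. The indices $l,m$ range over $\{0,\dots,k_0\}$. Let $Q$ be the orthogonal projection onto $K^\perp$, where $K=\operatorname{span}(a_0,\dots,a_k)$. The matrix $B(w)$ of \eqref{defB} is $(w-A)^{-1}$ on $K^\perp$. We write
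\[ s_n=\sum_{j>k}b_j^n,\qquad \tau=1-s_2,\qquad \eta=\eta_N,\qquad \eps=\eta/\tau .\]
Since $b_j^2\le\eta$, we have
\begin{equation}\label{far}
|s_n-s_{n,N}|\le k\eta^{n/2},\qquad \tau/\tau_N\to1,\qquad \eps\to0,\qquad s_4\le\eta^2,\qquad |s_3|\lesssim\eta\sqrt\tau .
\end{equation}
For $t\in[0,1]$, let
\[ \tau_t=1-ts_2\ge\max(\tau,1-t),\qquad \pi_t=\tau/\tau_t^2,\qquad \bar\pi_t=\pi_t+\tau_t^{-1/2}.\]
Then $\int_0^1\pi_t\,dt=1$, $\int_0^1\bar\pi_t\,dt\le3$ and $\int_0^1\sqrt{\pi_t}\,dt\le4\tau^{1/4}$.

We need two parameters $\Theta$ and $L$. The \emph{basic choice} is $\Theta=1$, $L=\log(1/\eps)$. If $\|B(0)\|^2=o(\eta)$, then $s_6=o(\eta^3)$, and we may instead make the \emph{flat choice}
\[ \Theta=\min\big(\log(1/\eps),(\eta^3/s_6)^{1/6}\big)\to\infty,\qquad L=\sqrt\Theta .\]
Put $r=\Theta/\sqrt\eta$. For both choices, $L\to\infty$, $s_6r^6\le1$, and any power of $L\Theta$ times any positive power of $\eps$ tends to $0$.

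For real $w$ near $0$, let $H_t(w)=w+t\Tr B(w)$. Let $\mathcal U_t$ be the set of $X$ such that $H_t(0)-Q(A+X)Q$ is invertible on $K^\perp$ and has there as many negative eigenvalues as $-A$. For $X\in\mathcal U_t$, let $G(w)$ be the inverse of $H_t(w)-Q(A+X)Q$ on $K^\perp$, extended by $0$ on $K$. Set
\[ x_l(w)=a_l+G(w)Xa_l,\qquad \xi_{lm}(w)=a_l^*\big(X+XG(w)X\big)a_m-t\,\delta_{lm}\Tr B(w).\]
Primes denote derivatives in $w$.

If $X$ is replaced by $X+\Delta$, the resolvent identity shows that $G$, $x_l$ and $\xi_{lm}$ increase by $GTG$, $GTx_l$ and $x_l^*Tx_m$, where $T=\Delta(I-G\Delta)^{-1}=\Delta+\Delta G\Delta+\cdots$. Let $f$ be a linear form in these quantities, and let $\nabla f$ be its gradient in $X$. The increments of $f$ and $f'$ are then
\begin{equation}\label{incr}
\Tr(T\,\nabla f)\qquad\text{and}\qquad \Tr(T\,\nabla f')+\Tr(TG'T\,\nabla f).
\end{equation}
Direct differentiation gives $\partial_tf=-\Tr B\,\Tr\nabla f$. Also $\E(WGW)=(\Tr G)I+(2/\beta-1)G$ for fixed $G$, since $G$ is symmetric when $\beta=1$. Hence
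\begin{equation}\label{drift}
\cD f=\Tr(E\,\nabla f),\qquad E=\Tr(G-B)\,I+(2/\beta-1)G .
\end{equation}

We monitor the following functions $f=(f_\alpha)$ of $w$, which are scalars or vectors with coordinates $\alpha$. Each has an exponent $p$ and a size $\sigma$. In row 5, $S$ runs through four deterministic Hermitian matrices with $\|S\|_2\lesssim1$, to be chosen later. The last two columns are explained in Section \ref{secreg}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|l|c|c}
 & f & p & \sigma & \nabla f_\alpha & \mathsf g(f)\lesssim & \mathsf n(f)\lesssim\\ \hline
1&\tau_t\Tr(G-B)&2&\sqrt{\eps\eta}&\tau_tG^2&\eta/\tau_t&\eta\\
2&\diag(G-B)&2&\eps&G\be_\alpha\be_\alpha^*G&\eta/\tau_t&\eta/\tau_t\\
3&\diag(G-B)'&2&\eta\sqrt\eps&(G\be_\alpha\be_\alpha^*G)'&\eta^{3/2}/\tau_t&\eta\sqrt\eps\\
4&x_l-a_l&4&\sqrt\eps&x_l\be_\alpha^*G&\sqrt\eta/\tau_t&\sqrt\eps\\
5&S(x_l-a_l)&2&1/(r\tau)&x_l\be_\alpha^*SG&1/(r\tau_t^{3/2})&1/(r\tau_t)\\
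6&\xi_{lm}&2&1/\sqrt\tau&x_mx_l^*&1/\tau_t&1\\
7&\xi_{lm}'&2&\eps&(x_mx_l^*)'&\sqrt{L\eps\eta}/\tau_t&\sqrt L\,\eps
\end{array}
\]
For a scalar function $\phi$ of $w$, put $|\phi|_*=\sum_{n\le n_0}r^n|\phi^{(n)}(0)|/n!$. We take $n_0=5$ in everything that concerns row 1, and $n_0=2$ otherwise. This seminorm is submultiplicative, and it is applied entrywise to vectors and matrices. Outside $|\cdot|_*$, a function of $w$ written without its argument now means its value at $0$.

For each $f$ in the table, let $Y(f)$ be the vector of the numbers $r^nf_\alpha^{(n)}(0)/(n!\,L\sigma)$, for all $\alpha$ and all $n\le n_0$. Define
\[ \Phi(t,X)=\sum_f\|Y(f)\|_p^p,\qquad \Omega_t=\{X\in\mathcal U_t:\ \Phi(t,X)\le2\}.\]
Then $\Phi(0,0)=0$, and $\|\,|f|_*\|_p\lesssim L\sigma$ on $\Omega_t$ for every row.

\subsection{Deterministic bounds on $\Omega_t$}
Put $\gamma_i=\|G\be_i\|$ and $\kappa_t(w,w')=(1-t\Tr B(w)B(w'))^{-1}$.

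\begin{lemma}\label{lemdet}
On $\Omega_t$ we have
\begin{gather}
\Tr G^2=\frac{s_2}{\tau_t}+O\Big(\frac{L\sqrt\eps\,\eta}{\tau_t^2}\Big),\quad \Tr G^3=\frac{s_3+o(\eta\sqrt\tau)}{\tau_t^3},\quad \Tr G^4=\frac{s_4+2ts_3^2/\tau_t+o(\eta^2)}{\tau_t^4},\label{traces}\\
\|G\|\lesssim1/(r\tau_t),\qquad \|\gamma\|_2^2\lesssim1/\tau_t,\qquad \|\gamma\|_4^2\lesssim\eta/\tau_t\le\eps.\label{norms}
\end{gather}
For $n,n'\in\{0,1\}$,
\begin{equation}\label{gram}
(x_l^{(n)})^*x_m^{(n')}=\delta_{lm}\,\partial_w^n\partial_{w'}^{n'}\kappa_t(0,0)+O\big(L\eps\,r^{-n-n'}/\tau_t\big),
\end{equation}
and the main term is $O((\eps\eta)^{(n+n')/2}/\tau_t)$. The $i$-th rows of $|G|_*$ and of $r|G'|_*$ have norm $O(\gamma_i)$. Finally,
\begin{equation}\label{jets}
\begin{gathered}
\NN(|G|_*)\lesssim1,\qquad |G'|_*\lesssim\tau_t|G^2|_*\lesssim\tau_t\gamma\gamma^*,\qquad \|\,|G^2|_*\|_2\lesssim\eta/\tau_t^2,\\
\|\,|x_l|_*\|_4\lesssim1,\qquad \|\,|x_l|_*\|^2\lesssim1/\tau_t,\qquad \|\,|x_l'|_*\|^2\lesssim L\eps\eta/\tau_t .
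\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Let $y(w)=H_t(w)-H_t(0)=\tau_tw+t\sum_{n\ge2}s_{n+1}(-w)^n$. The map $w\mapsto y(rw)/(r\tau_t)$ has derivative $1$ at $0$. By \eqref{far} and $r\|B\|\le1$, its higher Taylor coefficients are $O(\Theta\sqrt\eps)$. So its inverse has bounded Taylor coefficients up to any fixed order.

The $n$-th Taylor coefficient of $\Tr G(w)$ in the variable $-y$ is $\Tr G^{n+1}$. Call $\bar m_{n+1}$ that of $\Tr B(w)$. Row 1 gives
\[ |\Tr G^{n+1}-\bar m_{n+1}|\lesssim L\sqrt{\eps\eta}\;r^{-n}\tau_t^{-n-1},\qquad 1\le n\le5 .\]
Inverting the power series $y(w)$, we find $\bar m_2=s_2/\tau_t$, $\bar m_3=s_3/\tau_t^3$, $\bar m_4=s_4/\tau_t^4+2ts_3^2/\tau_t^5$ and
\[ \tau_t^6\bar m_6=s_6+\frac{t(6s_3s_5+3s_4^2)}{\tau_t}+\frac{21t^2s_3^2s_4}{\tau_t^2}+\frac{14t^3s_3^4}{\tau_t^3}=s_6+O(\eta^3\sqrt\eps)\lesssim r^{-6}.\]
This proves \eqref{traces} and $\Tr G^6\lesssim(r\tau_t)^{-6}$, hence the first two bounds in \eqref{norms}. Since $G'=-\tau_tG^2$, row 3 gives $\tau_t\|\gamma\|_4^2=\|\diag G'\|_2\le\sqrt{s_4}+O(L\eta\sqrt\eps)$. This is the third bound.

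By the resolvent identity,
\begin{equation}\label{ward}
x_l(w)^*x_m(w')=\kappa_t(w,w')\Big(\delta_{lm}-\frac{\xi_{lm}(w)-\xi_{lm}(w')}{w-w'}\Big).
\end{equation}
At $(0,0)$ we have $\kappa_t=1/\tau_t$, $\partial_w\kappa_t=-ts_3/\tau_t^2$ and $\partial_w\partial_{w'}\kappa_t=ts_4/\tau_t^2+2t^2s_3^2/\tau_t^3$. These have the stated size by \eqref{far}. Differentiating \eqref{ward}, and using row 7 and $\sqrt{\eps\eta}\le1/r$, we get \eqref{gram}.

Let $U(w)=(I+y(w)G)^{-1}$. By \eqref{norms}, $r^n\|U^{(n)}(0)\|\lesssim1$ for each fixed $n$. Also $|H_t'|_*\lesssim\tau_t$, and
\[ G(w)=U(w)G,\quad G'(w)=-H_t'(w)\,GU(w)^2G,\quad x_l(w)=U(w)x_l,\quad x_l'(w)=\tau_t^{-1}H_t'(w)U(w)^2x_l' .\]
With row 4, these formulas give all the remaining bounds except that on $\NN(|G|_*)$. For this one, note that $\|G\|_4\le\|\gamma\|_4$, and that $\|\diag G\|_2\lesssim1$ by row 2. The difference $G(w)-G=-y(w)GU(w)G$ contributes $O(r\tau_t\|\gamma\|_4^2)=O(\Theta\sqrt\eta)=o(1)$.
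\end{proof}

\subsection{Regularity of $\Phi$}\label{secreg}
Say that a function $\phi(t,X)$ is \emph{$\delta$-regular} if there is an admissible family $\Lambda$ with the following properties. For $X\in\Omega_t$ and $|\zeta|\le1/\Lambda_e$, we have $X+\zeta_e\in\mathcal U_t$ and
\begin{equation}\label{R1}
|\phi_e^{[n]}(X+\zeta_e)|\lesssim\delta\Lambda_e^n,\qquad 1\le n\le5 .
\end{equation}
Moreover, on $\Omega_t$,
\begin{equation}\label{R2}
\sum_e|\phi_e^{[1]}|^2\lesssim\delta^2\bar\pi_t,\qquad |\cD\phi|+\sum_e|\phi_e^{[3]}|\lesssim\delta\bar\pi_t .
\end{equation}
These properties persist when $\Lambda$ is increased, so two regular functions can share one family.

\begin{lemma}\label{lemreg}
$\Phi$ is $\delta$-regular with $\delta=L^{-1/4}$.
\end{lemma}
\begin{proof}
\emph{Gradients.} For $f$ in the table, define
\[ \mathcal G(f)_{ij}=\big\|\big(|(\nabla f_\alpha)_{ij}|_*\big)_\alpha\big\|_p,\qquad \mathsf n(f)=\NN(\mathcal G(f)),\qquad \mathsf g(f)=\big\|\big(\|\,|\nabla f_\alpha|_*\|_2\big)_\alpha\big\|_p .\]
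Lemma \ref{lemdet} gives the last two columns of the table. Rows 1, 6 and 7 follow directly from \eqref{jets}. In rows 2, 3, 4 and 5 respectively, $\|\,|\nabla f_\alpha|_*\|_2$ is at most a constant times
\[ \gamma_\alpha^2,\qquad \gamma_\alpha^2/r,\qquad \gamma_\alpha/\sqrt{\tau_t},\qquad \|GS\be_\alpha\|/\sqrt{\tau_t},\]
and $\mathcal G(f)$ is at most a constant times
\[ \gamma\gamma^*,\qquad \tau_t\sqrt\eps\,\gamma\gamma^*,\qquad |x_l|_*\gamma^*,\qquad |x_l|_*z^* .\]
Here $z_j$ is the norm of the $j$-th column of $|SG|_*$, so that $\|z\|\lesssim1/(r\tau_t)$.

In rows 3 and 7 we have $f=h'$, where $h$ is in the preceding row. In the other rows put $h=0$. The table shows that, with $\sigma$ the size of $f$,
\begin{equation}\label{gn}
\mathsf n(f)\lesssim\sqrt L\,\sigma,\qquad \mathsf g(f)\lesssim\sqrt{L\pi_t}\,\sigma,\qquad \eta\big(\mathsf n(h)+\mathsf g(h)\big)\lesssim\sigma\tau/\tau_t\le\sigma\min(1,\sqrt{\pi_t}).
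\end{equation}

\emph{Proof of \eqref{R1}.} Let $\cM$ be the sum of the matrix
\[ |G|_*+\frac\delta\eta|G'|_*+\delta\sum_f\Big(\frac{\mathcal G(f)}{\sqrt L\,\sigma}+\frac{\eta\,\mathcal G(h)}{\sigma}\Big)\]
and its transpose. By Lemma \ref{lemdet} and \eqref{gn}, $\NN(\cM)\lesssim1$ and the entries of $\cM$ are $O(\sqrt\eps+\delta)$. So $\Lambda_e=8\ell_e(\cM)+1/N$ is admissible.

By Lemma \ref{lemmono}(a), the spectral radius of $G\zeta_e$ is at most $1/2$ for $|\zeta|\le2/\Lambda_e$. Invertibility is therefore preserved on this disc, and so is the number of negative eigenvalues. Now expand \eqref{incr} with $\Delta=\zeta_e$, and write $Y=Y(f)$. The increment of $Y$ has at most $n2^n$ monomials of degree $n$. In each of them only one factor depends on $\alpha$, so each has $\ell^p$ norm at most $\delta(\ell_e(\cM)|\zeta|)^n$. Termwise differentiation gives \eqref{R1} for $Y$, in the norm $\|\cdot\|_p$. By H\"older's inequality, the derivatives of the polynomial $\|\cdot\|_p^p$ are bounded on bounded subsets of $\ell^p$. This proves \eqref{R1} for $\Phi$.

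\emph{The drift.} We claim that $\|\,|\cD f|_*\|_p\lesssim\sigma\pi_t$. By row 1 and Lemma \ref{lemdet},
\begin{equation}\label{boundE}
r^n\|E^{(n)}(0)\|\lesssim1/(r\tau_t)\le\sqrt{\eps\pi_t},\qquad n\le5 .
\end{equation}
In rows 2 to 7 the Taylor coefficients of $\nabla f_\alpha$ have bounded rank. So \eqref{drift} gives
\[ \|\,|\cD f|_*\|_p\lesssim\sqrt{\eps\pi_t}\,\mathsf g(f)+\eta\,\mathsf g(h)/\tau_t,\]
and the claim follows from \eqref{gn}. In row 1, as functions of $w$,
\[ \cD f=\Tr(G-B)\,(\tau_t\Tr G^2-s_2)+(2/\beta-1)\,\tau_t\Tr G^3 .\]
Here $|\Tr(G-B)|_*\lesssim L\sigma/\tau_t$. Expanding $G(w)$ in powers of $y(w)$ and using \eqref{traces} and \eqref{norms}, we get
\begin{align*}
|\tau_t\Tr G^2-s_2|_*&\lesssim L\sqrt\eps\,\eta/\tau_t+r\tau_t^2|\Tr G^3|+r^2\tau_t^3\Tr G^4\lesssim\Theta\sqrt\eps\,\tau/\tau_t,\\
\tau_t|\Tr G^3|_*&\lesssim\tau_t|\Tr G^3|+r\tau_t^2\Tr G^4\lesssim\sigma\pi_t .
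\end{align*}
This proves the claim.

\emph{Proof of \eqref{R2}.} Consider one term $\phi=\|Y\|_p^p$ of $\Phi$, and let $\alpha$ now index all coordinates of $Y$. The vector with coordinates $(\sum_e|Y_{\alpha,e}^{[1]}|^2)^{1/2}$ has $\ell^p$ norm $O(\sqrt{\pi_t/L})$, by \eqref{gn}. The chain rule and the inequalities of Minkowski and H\"older give
\[ \sum_e|\phi_e^{[1]}|^2\lesssim\pi_t/L,\qquad |\cD\phi|\lesssim\|\cD Y\|_p+\pi_t/L\lesssim\pi_t/L .\]
Next,
\[ |\phi_e^{[3]}|\lesssim\sum_\alpha\Big(|Y_\alpha|^{p-1}|Y^{[3]}_{\alpha,e}|+|Y_\alpha|^{p-2}|Y^{[1]}_{\alpha,e}|\,|Y^{[2]}_{\alpha,e}|+1_{p=4}\,|Y_\alpha|\,|Y^{[1]}_{\alpha,e}|^3\Big).\]
To the last two terms apply Cauchy--Schwarz in $e$, then H\"older in $\alpha$, then Minkowski. Their sum over $e$ is at most a constant times
\[ \sqrt{\pi_t/L}\,\Big(\sum_e\|Y_e^{[2]}\|_p^2+\sum_e\|Y_e^{[1]}\|_p^4\Big)^{1/2}\lesssim\sqrt{\pi_t/L}.\]
For the first term we use Lemma \ref{lemmono}(b). If the single factor is the gradient, we apply it for each $\alpha$ and then use H\"older in $\alpha$. Otherwise we use H\"older in $\alpha$ first. Recall that $|G|_*$ and $|G'|_*$ have $\NN$-norms $O(1)$ and $O(\eta)$, and Hilbert--Schmidt norms $O(\tau_t^{-1/2})$ and $O(\eta/\tau_t)$. The sum over $e$ is therefore at most a constant times
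\[ \frac1{L\sigma}\Big(\mathsf g(f)+\frac{\mathsf n(f)}{\sqrt{\tau_t}}+\eta\,\mathsf g(h)+\frac{\eta\,\mathsf n(h)}{\tau_t}\Big)\lesssim\frac{\bar\pi_t}{\sqrt L}.\qedhere\]
\end{proof}

\subsection{Finite dimensional distributions of $\xi$}
Fix a Hermitian matrix $(c_{lm})$, real if $\beta=1$, and a real number $c$. We require $c=0$ unless the flat choice is in force. Put $\Gamma=\sqrt\tau\sum_{l,m}c_{ml}\,a_ma_l^*$ and
\[ \cO(t,X)=\sqrt\tau\sum_{l,m}c_{ml}\,\xi_{lm}+\frac c\eps\,\xi_{00}',\qquad \cJ(\Xi)=\Tr\Gamma\,\Xi(0)+\frac c\eps\,u^*\Xi'(0)u .\]
We also apply $\cJ$ to other matrix functions of $w$.

\begin{proposition}\label{propxi}
We have $\PP(W\in\Omega_1)\to1$. The sequence $\cJ(\Xi)$ is tight, and $\cO(1,W)\simeq\cJ(\Xi)$. If $\tau\to0$, or if $W$ is Gaussian, then $\cO(1,W)\simeq\mathcal N(0,2V/\beta)$, where
\begin{equation}\label{defV}
V=\sum_{l,m}|c_{lm}|^2-\frac{2c\,c_{00}\,s_3}{\eta\sqrt\tau}+c^2\,\frac{s_4+2s_3^2/\tau}{\eta^2}.
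\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the variable $\cJ(\Xi)$.} Put
\[ P_{ij}(w)=\mu_{ij}B_{ii}(w)B_{jj}(w),\qquad \tilde q_{ij}=\Gamma_{ii}B_{jj}+\frac c\eps|u_i|^2B_{jj}',\qquad q_{ij}=\tilde q_{ij}+\tilde q_{ji},\qquad R_{ij}=\mu_{ij}q_{ij}.\]
Then
\begin{equation}\label{model}
\cJ(\Xi)=\Tr\Gamma W+\sum_{i<j}q_{ij}(|W_{ij}|^2-1)+\cJ(P)+\cJ(Z).
\end{equation}
The numbers $\|\Gamma\|_2$, $\|\tilde q\|_2$ and $\cJ(P)$ are $O(\sqrt\tau)$. By the definition of $Z$, the variable $\cJ(Z)$ has variance $\frac2\beta(V-\|\Gamma\|_2^2-\|\tilde q\|_2^2)$. So $\cJ(\Xi)$ is tight. Moreover $|\tilde q_{ij}|\le o(1)(|\Gamma_{ii}|+|u_i|^2)$ and $\sum_i|\Gamma_{ii}|\lesssim1$. Hence $\max|q_{ij}|\to0$ and $\|\tilde q\|_2^2=\sum_{i<j}q_{ij}^2+o(1)$.

By passing to a subsequence, we may assume that $\tau\to0$ or that $\tau\gtrsim1$. As in \cite{CDF1,KY1}, we set apart the large entries of $\Gamma$. If $\tau\to0$, put $\Gamma^h=0$. Otherwise, order the edges so that $|\Gamma_{e_1}|\ge|\Gamma_{e_2}|\ge\cdots$, and extract a subsequence along which each $|\Gamma_{e_n}|$ converges. The limits are square summable. So we can choose $n_N\to\infty$ so slowly that
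\begin{equation}\label{heavy}
\lim_{n\to\infty}\limsup_N\sum_{n<n'\le n_N}|\Gamma_{e_{n'}}|^2=0 .
\end{equation}
Let $\Gamma^h$ be the Hermitian matrix obtained by keeping the entries of $\Gamma$ on the first $n_N$ edges. In both cases $\|\Gamma-\Gamma^h\|_4\to0$.

By Lindeberg's theorem, $\cJ(\Xi)-\Tr\Gamma^hW$ is asymptotically Gaussian, with mean $\cJ(P)$ and variance
\begin{equation}\label{var}
\frac2\beta\big(V-\|\Gamma^h\|_2^2\big)+2\Tr R(\Gamma-\Gamma^h)+\sum_{i<j}q_{ij}^2\Big(\E|W_{ij}|^4-1-\frac2\beta\Big)+o(1).
\end{equation}
We shall prove the same for $\cO^\circ(1,W)$, where $\cO^\circ=\cO-\Tr\Gamma^hX$. For the four matrices $S$ we take $\Gamma^h$, $P(0)$, $P'(0)/\eta$ and $R$.

\medskip\emph{Step 2: $\cO^\circ$ is $1$-regular.} The gradient of $\cO$ is the Hermitian matrix
\[ D=\sqrt\tau\sum_{l,m}c_{ml}\,x_mx_l^*+\frac c\eps\big(x_0'x_0^*+x_0(x_0')^*\big).\]
Row 4 gives $\|x_l-a_l\|_4=o(1)$ and $\|x_0'\|_4\lesssim L\eps\sqrt\tau/\Theta$. Hence $\NN(D-\Gamma)=o(\sqrt\tau)$ and $\|D-\Gamma^h\|_4=o(1)$.

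The number $\|D\|_2^2$ is a quadratic form in the scalar products \eqref{gram}. Relative to $(\eps\eta)^{(n+n')/2}/\tau_t$, the errors in \eqref{gram} are $O(L\eps)$, $O(L\sqrt\eps)$ and $O(L/\Theta^2)$ for $n+n'=0,1,2$. The last case occurs only if $c\ne0$. Hence
\begin{equation}\label{QV}
\|D\|_2^2=V_t+o(\pi_t),\qquad V_t=\Big(\tau\sum_{l,m}|c_{lm}|^2+\frac{2c\,c_{00}\sqrt\tau}\eps\,\partial_w+\frac{c^2}{\eps^2}\,\partial_w\partial_{w'}\Big)\kappa_t^2\,\Big|_{(0,0)}=O(\pi_t).
\end{equation}
Since $\int_0^1\kappa_t^2\,dt=\kappa_1$, we have $\int_0^1V_t\,dt=V$. By \eqref{drift} and \eqref{boundE},
\begin{equation}\label{driftO}
|\cD\cO^\circ|=|\cD\cO|\lesssim\sqrt{\eps\pi_t}\,\|D\|_2+\frac{|c|\,\|x_0\|^2}{\eps r^2\tau_t}\lesssim\big(\sqrt\eps+|c|\Theta^{-2}\big)\pi_t=o(\pi_t).
\end{equation}

Put $\hat D=|D|+\tau|x_0x_0^*|$ and $\hat G=|G|+|c|\,|G'|/\eta$. Then $\NN(\hat D)\lesssim\sqrt\tau$, $\|\hat D\|_2\lesssim\sqrt{\pi_t}$ and $\NN(\hat G)\lesssim1$. The entries of $\hat G$ are $o(1)$. Indeed, $-G'$ is positive semidefinite, and for the flat choice its diagonal entries are at most $\|B\|^2+O(L\eta\sqrt\eps)=o(\eta)$.

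By \eqref{incr}, a monomial of $\cO$ of degree $n\ge2$ is bounded by a product of one entry of $\hat D$ and $n-1$ entries of $\hat G$. So it is at most $d_e\,\ell_e(\hat G)^{n-2}$, where
\[ d_e=\hat D_{ij}\,\ell_e(\hat G)+\hat D_{ii}\hat G_{jj}+\hat D_{jj}\hat G_{ii},\qquad \sum_ed_e^2\lesssim\tau,\qquad \max_ed_e=o(1).\]
As in Lemma \ref{lemreg}, \eqref{R1} follows for the admissible family
\[ \Lambda_e=8\big(|(D-\Gamma^h)_{ij}|+\sqrt{d_e}+\ell_e(\hat G)\big)+1/N .\]
Finally, Lemma \ref{lemmono}(b) gives
\begin{equation}\label{third}
\sum_e|\cO_e^{[3]}|\lesssim\|\hat D\|_2+\sqrt\tau\,\|G\|_2+\tau\|G'\|_2/\eta\lesssim\sqrt{\pi_t}.
\end{equation}

\emph{Step 3: the generator.} Call an error \emph{negligible} if it is bounded on $\Omega_t$ by a function of $t$ whose integral tends to $0$. We claim that $\exp(-\ii\cO^\circ)(\partial_t+\cK)\exp(\ii\cO^\circ)$ equals, up to a negligible error,
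\[ \varphi_t=\ii\cJ(P)-\frac1\beta\big(V_t-\|\Gamma^h\|_2^2\big)-\Tr R(\Gamma-\Gamma^h)-\frac12\sum_{i<j}q_{ij}^2\Big(\E|W_{ij}|^4-2t\Big(1+\frac2\beta\Big)\Big).\]
Write $O_n$ for the polynomial $\zeta\mapsto(\cO^\circ)_e^{[n]}(X;\zeta)$. Since $\|D-\Gamma^h\|_4=o(1)$, the sums $\sum_e|O_1|^3$ and $\sum_e|O_1|\Lambda_e^3$ are negligible. By \eqref{driftO} and the chain rule, what remains is
\begin{equation}\label{gen}
-\frac1\beta\|D-\Gamma^h\|_2^2+\sum_e\E\big[(\ii O_3-O_1O_2)(W_e)\big]+\sum_e\big(\cP_e^4-t(\cP_e^2)^2\big)\Big(\ii O_4-\frac12O_2^2\Big).
\end{equation}
If $\tau\to0$, the two sums are $O(\sqrt{\pi_t})$, by \eqref{third} and $\sum_ed_e^2\lesssim\tau$. They are then negligible, and so is $\varphi_t+V_t/\beta$. The claim follows from \eqref{QV}.

Now let $\tau\gtrsim1$. Then $\|\hat D\|_2$, $\Tr\hat D$ and $\|\hat G\|_2$ are bounded. The rows of $\hat G$ have norm $o(1)$, because $\|G\|\lesssim1/r$ and $\|G'\|\lesssim\eta/\Theta^2$. Row 5 gives $\|S(x_l-a_l)\|=o(1)$ and $|c|\,\|Sx_0'\|=o(\eps)$. Hence
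\begin{equation}\label{weak}
\Tr S(D-\Gamma)=o(1),\qquad x_0^*Sx_0=u^*Su+o(1).
\end{equation}
Taking $S=\Gamma^h$, we get $\|D-\Gamma^h\|_2^2=V_t-\|\Gamma^h\|_2^2+o(1)$. We now go through the monomials, up to the exchange of $i$ and $j$.

In degree 2, those bounded by $\hat D_{ij}\hat G_{ij}$ are $o(1)$ in $\ell^2(e)$. The others occur only for $i<j$. They add up to $|\zeta|^2(D_{ii}G_{jj}+c|(x_0)_i|^2G_{jj}'/\eps)$ plus the symmetric term. By rows 2, 3 and 4, $O_2=1_{i<j}\,q_{ij}|\zeta|^2$ up to an error which is $o(1)$ in $\ell^2(e)$. Therefore
\[ \sum_e\E[O_1O_2(W_e)]=\Tr R(D-\Gamma^h)+o(1)=\Tr R(\Gamma-\Gamma^h)+o(1).\]
Since $(\cP_e^2)^2|\zeta|^4=2(1+2/\beta)$ for $i<j$, the terms $O_2^2$ produce the last term of $\varphi_t$.

In degree 3, the monomials bounded by $\hat D_{ij}\hat G_{ij}^2$ or by $\hat D_{ii}\hat G_{ij}\hat G_{jj}$ have sum $o(1)$; for the latter, sum first over $j$. The expectations of the others add up to $\Tr\tilde PD+c\,x_0^*\tilde P'x_0/\eps$, where $\tilde P_{ij}(w)=\mu_{ij}G_{ii}(w)G_{jj}(w)$. Rows 2 and 3 give $\|\tilde P-P\|_2=o(1)$ and $\|\tilde P'-P'\|_2=o(\eta)$. By \eqref{weak}, the sum is $\cJ(P)+o(1)$.

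In degree 4, a monomial either has a single factor $\hat G_{ij}=o(1)$, whose removal leaves a summable monomial of degree 3, or it is bounded by $\hat D_{ii}\hat G_{ii}\hat G_{jj}^2$. In both cases the sum over $e$ is $o(1)$. Inserting these results in \eqref{gen} proves the claim.

\medskip\emph{Step 4: interpolation.} Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Extend $\chi(\Phi)$ by $0$ outside $\mathcal U_t$. This function of $(t,X)$ is smooth, because by \eqref{norms} it vanishes near the points where $G$ is singular. Let
\[ \Upsilon=2+\operatorname{Re}\Big[\vartheta\exp\Big(\ii\cO^\circ-\int_0^t\varphi_s\,ds\Big)\Big],\qquad \psi=\chi(\Phi)\,\Upsilon^{1/12}.\]
Here $\vartheta$ is a complex constant, so small that $1\le\Upsilon\le3$.

Conditions (a) and (b) of Lemma \ref{leminterp} follow from \eqref{R1} for $\Phi$ and $\cO^\circ$. Expand $(\partial_t+\cK)(\chi(\Phi)^{12}\Upsilon)$ by the chain rule. By \eqref{R1}, \eqref{R2} and Cauchy--Schwarz, the terms containing a derivative of $\Phi$ add up to $O(L^{-1/4}\bar\pi_t)$. The others add up to $\chi(\Phi)^{12}(\partial_t+\cK)\Upsilon$, which is negligible by Step 3. So (c) holds, and
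\[ \E\big[\chi(\Phi)^{12}\,\Upsilon\,(1,W)\big]\ge2+\operatorname{Re}\vartheta-o(1).\]
Taking $\vartheta=0$ shows that $\E\chi(\Phi(1,W))^{12}\to1$. Thus $W\in\mathcal U_1$ and $\Phi(1,W)\le1$ with probability tending to one. Taking then $\vartheta$ along $\pm1$ and $\pm\ii$, we obtain
\[ \E\exp(\ii\cO^\circ(1,W))=\exp\Big(\int_0^1\varphi_t\,dt\Big)+o(1).\]
The same holds for every real multiple of $\cO^\circ$. Comparison with \eqref{var} gives $\cO^\circ(1,W)\simeq\cJ(\Xi)-\Tr\Gamma^hW$.

\medskip\emph{Step 5: the large entries.} Let $\tau\gtrsim1$ and fix $n$. Replace $W_{e_1},\dots,W_{e_n}$ by $0$, one at a time. By \eqref{R1}, each replacement changes $\Phi$ and $\cO^\circ$ by $o_\PP(1)$; in particular we stay in $\Omega_1$ with probability tending to one. So $\cO^\circ(1,W)$ is asymptotically independent of these $n$ entries. By \eqref{heavy}, it is asymptotically independent of $\Tr\Gamma^hW$. By \eqref{model}, so is $\cJ(\Xi)-\Tr\Gamma^hW$. Hence $\cO(1,W)\simeq\cJ(\Xi)$.

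If $\tau\to0$, then $\cJ(P)\to0$ and \eqref{var} is $2V/\beta+o(1)$. If $W$ is Gaussian, then $P=R=0$, the last sum in \eqref{var} vanishes, and $\Tr\Gamma^hW$ is Gaussian with variance $2\|\Gamma^h\|_2^2/\beta$. This proves the last assertion.
\end{proof}

By the Cram\'er--Wold device, Proposition \ref{propxi} gives the joint asymptotic law of the variables $\sqrt\tau\,\xi_{lm}$. If $\|B\|^2=o(\eta)$, it gives their joint law with $\xi_{00}'/\eps$.

\section{Proofs of Theorems \ref{thmgen} and \ref{thmuniv}}\label{secproofs}
In this section, $t=1$ and $X=W$. Let $\lambda=\lambda_{i_0}(A+W)$.

\subsection{Representation in terms of $\xi$}
Let $\tilde\Psi_N^{(k)}$ be obtained from $\Psi_N^{(k)}$ by replacing each $a_l^*\Xi(w)a_m$ with $\xi_{lm}(w)$.

\begin{proposition}\label{proprep}
For each fixed $k$, $\cX_N=\tilde\Psi_N^{(k)}+o_\PP(1)$, and $\lambda$ is simple with probability tending to one.
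\end{proposition}
\begin{proof}
Take $k_0=k$ and the basic choice, and suppose $W\in\Omega_1$. Then $|\xi_{lm}|\lesssim L/\sqrt\tau$ and $|\xi_{lm}'|\lesssim L\eps$. Let $y$ be real with $|y|\le L^2\sqrt\tau$. Since $|y|\,\|G\|\lesssim L^2\sqrt\eps\to0$, the matrix $s_1+y-Q(A+W)Q$ is invertible on $K^\perp$, with as many negative eigenvalues as $-A$ has there.

Let $\Sigma(y)$ be the Schur complement of this block in $s_1+y-A-W$, written in the basis $a_0,\dots,a_k$. Then
\[ \Sigma(0)=\diag(0,1/b_1,\dots,1/b_k)-\xi,\qquad \partial_y\Sigma_{lm}(y)=x_l^*(I+yG)^{-2}x_m .\]
Expand the last expression to second order in $y$. Using $Gx_l=-x_l'/\tau$, \eqref{ward} and \eqref{gram}, we get
\begin{equation}\label{sigmaprime}
\tau\,\partial_y\Sigma(y)=(1-2ys_3/\tau^2)I-\xi'+O(L^3\eps^{3/2})=I+O(L^2\eps).
\end{equation}
Hence $\Sigma(y)=\Sigma(0)+(y/\tau)I+O(L^4\eps/\sqrt\tau)$.

Recall that $|b_j|\le\sqrt\eta=\sqrt{\eps\tau}$. So the lower right $k\times k$ block of $\Sigma(y)$ has the same signature as $\diag(1/b_j)$, and its inverse is $\diag(b_j)+O(L^2\eta/\sqrt\tau)$. Its Schur complement in $\Sigma(y)$ is the scalar
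\[ y/\tau-\xi_{00}+O(L^2\sqrt{\eps/\tau}),\]
which is negative at $y=-L^2\sqrt\tau$ and positive at $y=L^2\sqrt\tau$. Inertia is additive under Schur complements. So the number of eigenvalues of $A+W$ above $s_1+y$ is $i_0$ at the first point and $i_0-1$ at the second. Thus $\lambda$ is simple, and the scalar vanishes at $y=\lambda-s_1$. This gives
\begin{equation}\label{eigenvalue}
\lambda-s_1=\tau\xi_{00}+O(L^2\sqrt{\eps\tau}).
\end{equation}

For this value of $y$, the kernel of $\Sigma(y)$ is spanned by a vector $z$ with $z_0=1$ and $z_j=b_j\xi_{j0}+O(L^3\eps)=O(L\sqrt\eps)$. The eigenvector $v$ is proportional to $\sum_lz_l(I+yG)^{-1}x_l$. So $|\langle u,v\rangle|^{-2}=z^*\partial_y\Sigma(y)z$. By \eqref{sigmaprime} and \eqref{eigenvalue},
\[ \frac\tau{|\langle u,v\rangle|^2}=1+\sum_{j=1}^kb_j^2|\xi_{j0}|^2-\xi_{00}'-\frac{2s_3}\tau\xi_{00}+O(L^4\eps^{3/2}).\]
The terms after the first are $O(L^2\eps)$. Inverting, we get
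\[ |\langle u,v\rangle|^2=\tau+2s_3\xi_{00}+\tau\xi_{00}'-\tau\sum_{j=1}^kb_j^2|\xi_{j0}|^2+o(\eta).\]
We conclude with $\tau=\tau_N+\sum_{j\le k}b_j^2$, \eqref{far} and \eqref{eigenvalue}.
\end{proof}

\subsection{Proof of Theorem \ref{thmgen}}
The vector $\tilde\Psi_N^{(k)}$ is a polynomial, with bounded coefficients, in the variables $\sqrt\tau\xi_{j0}$ and $\xi_{00}'/\eps$. In case (i), the flat choice is available for $k=0$, and Propositions \ref{propxi} and \ref{proprep} give the result.

In case (ii), let $\mathfrak b_j=\lim b_j^2/\eta$, so that $\sum_j\mathfrak b_j^2\le1$. For $k_0\le k$, let $\mathcal R$ and $\tilde{\mathcal R}$ be the contributions of the indices $k_0<j\le k$ to the second coordinates of $\Psi_N^{(k)}$ and $\tilde\Psi_N^{(k)}$. Put $C=\eta^{-1}\sum_{k_0<j\le k}b_j^2a_ja_j^*$. We first show that
\begin{equation}\label{tail}
\E|\mathcal R|\lesssim\|C\|_2+k^2\eps,
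\end{equation}
with a constant independent of $k_0$ and $k$.

Write $\sqrt\tau\,\Xi(0)u=h_1+h_2$, where $h_1$ comes from the off-diagonal entries of $\sqrt\tau(W+Z(0))$. These entries are independent up to symmetry and centered, with variance $1$ and bounded fourth moments. The vector $h_1$ is their image under a real linear map of bounded norm. The usual variance bound for quadratic forms \cite[Lemma 2.7]{BS} gives $\operatorname{Var}(h_1^*Ch_1)\lesssim\|C\|_2^2$. The matrix $\E h_1h_1^*-I$ has trace norm at most $3$. Hence $\E|h_1^*Ch_1-\Tr C|\lesssim\|C\|_2$ and $\E\|Ch_1\|^2\lesssim\|C\|_2^2$. Since $\E\|h_2\|^2\lesssim1$, the terms involving $h_2$ are $O(\|C\|_2)$ in $L^1$. Finally $|1-\tau_N/\tau|\le k\eps$ and $\Tr C\le k$. This proves \eqref{tail}.

Call a sequence of pairs $(N,k)=(N_n,k_n)$ with $k_n\to\infty$ \emph{slow} if, along it,
\[ k^2\eps_N\to0,\quad \sum_{j\le k}|b_j^4/\eta^2-\mathfrak b_j^2|\to0,\quad \cX_N-\tilde\Psi_N^{(k)}=o_\PP(1),\quad \max_{k_0\le k}d_{LP}(\mathcal R,\tilde{\mathcal R})\to0 .\]
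For fixed $k$, these four statements hold as $N\to\infty$. The last two follow from Proposition \ref{proprep} and from Proposition \ref{propxi} with $c=0$. So for any $k_n\to\infty$, the sequence $(N_n,k_n)$ is slow provided $N_n$ grows fast enough.

Along a slow sequence, $\|B\|^2=b_{k+1}^2\le\eta/\sqrt k=o(\eta)$, so the flat choice is available. For each fixed $k_0$, Proposition \ref{propxi} gives
\[ \tilde\Psi_N^{(k)}-(0,\tilde{\mathcal R})\simeq\Psi_N^{(k)}-(0,\mathcal R).\]
Also $\limsup\|C\|_2^2\le\sum_{j>k_0}\mathfrak b_j^2$. By \eqref{tail}, both $\mathcal R$ and $\tilde{\mathcal R}$ tend to $0$ in probability when $n\to\infty$ and then $k_0\to\infty$. Hence $\cX_N\simeq\Psi_N^{(k)}$ along every slow sequence. If (ii) were false, we could choose a slow sequence along which the distance stays away from $0$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{thmuniv}}
It suffices to find, in every subsequence, a further subsequence along which the conclusion holds. So we may assume that the limits $\mathfrak b_j$ exist and work along a slow sequence. Fix $k_0$. Let $g''$ be $\mathcal N(0,2/\beta)$ and independent of the other variables. By Proposition \ref{propxi} and \eqref{defV},
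\[ \Big(\sqrt\tau\xi_{00},\ (\sqrt\tau\xi_{j0})_{1\le j\le k_0},\ \frac{\xi_{00}'}\eps\Big)\simeq\Big(g,\ (g_j)_{1\le j\le k_0},\ \frac1\eta\Big[\frac{s_3}{\sqrt\tau}(g'-g)+\sqrt{s_4}\,g''\Big]\Big).\]
Therefore
\[ \cX_N-(0,\tilde{\mathcal R})\simeq\Big(g,\ \frac1\eta\Big[\frac{s_{3,N}}{\sqrt{\tau_N}}(g+g')+\sqrt{s_4}\,g''+\sum_{j=1}^{k_0}b_j^2(1-|g_j|^2)\Big]\Big).\]
Since $b_{k+1}^2=o(\eta)$, Lindeberg's theorem allows us to replace $\sqrt{s_4}\,g''$ by $\sum_{j>k}b_j^2(1-|g_j|^2)$. The missing indices $k_0<j\le k$ contribute a variance $2\|C\|_2^2/\beta$. We conclude by letting $k_0\to\infty$. \qed

\section{Proof of Theorem \ref{thmsharp}}\label{secsharp}
Here $k=0$, so that $s_n=s_{n,N}$, $\tau=\tau_N$ and $\eps=\eps_N$. We first estimate the gaps around the outlier. Let $m_n=\sum_{j\ne i_0}(\lambda-\lambda_j(A+W))^{-n}$.

\begin{lemma}\label{lemgaps}
Under {\bf (W)}, {\bf (A)} and {\bf (S)},
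\[ m_2\le\frac{s_2}\tau+\frac\eps\tau\Big(\frac{2|\lambda-s_1|}{\sqrt\tau}+o_\PP(1)\Big),\qquad m_4=\frac{\eps^2}{\tau^2}(1+o_\PP(1)).\]
\end{lemma}
\begin{proof}
Suppose $W\in\Omega_1$. Put $y=\lambda-s_1$, $G_y=G(I+yG)^{-1}$ and $\Pi=I-vv^*$. If $z\perp v$, then $(\lambda-A-W)G_yz-z$ is a multiple of $u$ and is orthogonal to $v$, so it vanishes. Hence $m_n=\Tr(\Pi G_y\Pi)^n$. In particular,
\[ m_2\le\Tr G_y^2=\Tr G^2-2y\Tr G^3+O(y^2\Tr G^4).\]
The first bound follows from \eqref{traces} and $2s_3^2\le\eta^2\tau$. Next, $\Tr G_y^4=(1+o(1))\eps^2/\tau^2$. The matrix $G_y-\Pi G_y\Pi$ has rank at most $2$, and its norm is at most $2\|G_yv\|\lesssim\sqrt\tau\|Gx_0\|\lesssim\sqrt{L\eps}\sqrt{\eps/\tau}$. The triangle inequality for the Schatten $4$-norm gives the second bound.
\end{proof}

If $\eps\to0$, Theorem \ref{thmuniv} shows that $|\langle u,v\rangle|^2/\tau=1+O_\PP(\eps)$. Conversely, suppose that $\eps\ge\eps_0$ along a subsequence, where $0<\eps_0\le1$. We shall find $\alpha>0$ such that $\PP(|\langle u,v\rangle|^2\ge(1+\alpha/10)\tau)$ stays away from $0$. Write $W=\sqrt t\,W^{(1)}+\sqrt{1-t}\,W^{(2)}$, with independent copies $W^{(1)}$ and $W^{(2)}$ of $W$.

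\medskip\emph{Step 1: the first part of the noise.} For the matrix $A/\sqrt t$, the parameters $\tau$ and $\eps^2$ become $\tau_t=1-t+t\tau$ and $\eps(t)^2=(t/\tau_t)^2s_4+2(t/\tau_t)^3s_3^2$. Given $0<\alpha\le\eps_0/4$, choose $t=t_N\in(0,1)$ with $\eps(t)=\alpha$. Then $t/\tau_t\le1/(2\tau)$, since otherwise $\eps(t)^2\ge\eps^2/8$. Hence $(1-t)/\tau_t\ge1/2$, and
\[ \alpha':=\frac{1-t}{t\,\tau_t}\,\alpha\ge\frac\alpha2 .\]
Let $A'=(A+\sqrt t\,W^{(1)})/\sqrt{1-t}$. Let $u'$ be its eigenvector of rank $i_0$, and put $b_j'=(\lambda_{i_0}(A')-\lambda_j(A'))^{-1}$ for $j\ne i_0$. Then $v$ is the eigenvector of rank $i_0$ of $A'+W^{(2)}$. Let $\mathcal A$ be the event
\[ |\langle u,u'\rangle|^2\ge\Big(1-\frac\alpha{20}\Big)\tau_t,\qquad \sum_j(b_j')^2\le1-\frac\tau{\tau_t}+\frac{\alpha'}4,\qquad \sum_j(b_j')^4\ge\frac34(\alpha')^2 .\]
We claim that $\liminf_N\PP(\mathcal A)>0$ for some $\alpha$.

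Consider the random vector in Theorem \ref{thmuniv}. In its second coordinate, the coefficient of $g$ is at most $1$ in modulus. The rest of that coordinate is independent of $g$ and centered. Its kurtosis is bounded by an absolute constant, so it is nonnegative with probability bounded below. Thus, with probability at least an absolute constant $c_0>0$, we have $|g|\le1/40$ and the second coordinate is at least $-1/40$.

Now let $\alpha\to0$ and $N\to\infty$ together, in any manner, and apply Theorem \ref{thmuniv} and Lemma \ref{lemgaps} to $A/\sqrt t+W^{(1)}$. For this matrix, $\sum_j(b_j')^n=((1-t)/t)^{n/2}m_n$. Since $(1-t)s_2/\tau_t=1-\tau/\tau_t$, we get $\liminf\PP(\mathcal A)\ge c_0$. This proves the claim, and we fix such an $\alpha$.

\medskip\emph{Step 2: opening a gap.} Condition on $W^{(1)}$ and assume $\mathcal A$. The last two inequalities in $\mathcal A$ give $\frac{\sqrt3}2\alpha'\le\sum_j(b_j')^2\le1+\alpha'/4$, so $\sum_j(b_j')^2\le2$.

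Let $0<\delta<1$. At most $2/\delta$ indices satisfy $(b_j')^2>\delta$. Move the corresponding eigenvalues of $A'$ to distance $1/\delta$ from $\lambda_{i_0}(A')$, each on its own side, and keep the eigenvectors. The new matrix $A''$ satisfies $\|A''-A'\|_2^2\le2/\delta^3$, and $u'$ is still its eigenvector of rank $i_0$.

The moved eigenvalues contributed at least $(\frac34(\alpha')^2-2\delta)^{1/2}$ to $\sum_j(b_j')^2$, and they now contribute at most $2\delta$. If $\delta$ is small in terms of $\alpha$, the parameters of $A''$ therefore satisfy
\[ \tau''\ge\frac\tau{\tau_t}+\frac{\alpha'}2\ge\frac\tau{\tau_t}+\frac\alpha4,\qquad (\eps'')^2\le3\delta\,(4/\alpha)^3 .\]
Let $v''$ be the eigenvector of rank $i_0$ of $A''+W^{(2)}$. Theorem \ref{thmuniv} holds for every sequence satisfying {\bf (S)}. So we can fix $\delta=\delta(\alpha)$ such that, for all large $N$ and all such $A''$, we have $|\langle u',v''\rangle|^2\ge\tau/\tau_t+\alpha/5$ with probability at least $1/2$.

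Conjugation by the reflection $2u'(u')^*-I$ preserves the law of $A''+W^{(2)}$. It keeps the component of $v''$ along $u'$ and changes the sign of the rest. For one of these two vectors, the overlap with $u$ is at least $|\langle u,u'\rangle\langle u',v''\rangle|$. Hence, with probability at least $1/4$,
\[ |\langle u,v''\rangle|^2\ge\Big(1-\frac\alpha{20}\Big)\Big(\tau+\frac{\alpha\tau_t}5\Big)\ge\Big(1+\frac\alpha{10}\Big)\tau .\]

The density of the law of $A''+W^{(2)}$ with respect to that of $A'+W^{(2)}$ has second moment $\exp(\frac\beta2\|A''-A'\|_2^2)\le\exp(2/\delta^3)$. By Cauchy--Schwarz,
\[ \PP\big(|\langle u,v\rangle|^2\ge(1+\alpha/10)\tau\big)\ge\tfrac1{16}\exp(-2/\delta^3)\,\PP(\mathcal A).\]
The right side stays away from $0$, which proves Theorem \ref{thmsharp}. \qed

\section{Appendix: proof of the interpolation inequality}
We prove Lemma \ref{leminterp}. Let $W^t$ be obtained from $W$ by keeping each edge independently with probability $t$ and setting the others to $0$. Then
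\[ \frac d{dt}\E F(t,W^t)=\E\,\partial_tF(t,W^t)+\sum_e\E\big[\phi_e(W_e)-\phi_e(0)\big].\]
Here $\phi_e(\zeta)=F(t,X+\zeta_e)$, and $X$ is $W^t$ with the edge $e$ set to $0$.

Fix $t$ and $e$, write $\phi=\phi_e$, and let $\E_e$ denote expectation conditionally on $X$. Put
\begin{align*}
\mathcal E\phi&=\E_e\big[\phi(W_e)-\phi(0)-\cK_e\phi(W_e^t)\big]\\
&=\E_e\big[(1-t\cK_e)\phi(W_e)\big]-\phi(0)-(1-t)\cK_e\phi(0).
\end{align*}
The functional $\mathcal E$ vanishes on polynomials of degree at most $4$. Indeed, for such a polynomial, both $\E_e\phi(W_e)-\phi(0)$ and $\E_e\cK_e\phi(W_e^t)=(1+t\cP_e^2)\cK_e\phi(0)$ equal $(\cP_e^2+\cP_e^3+\cP_e^4)\phi(0)$.

Let $\Lambda(\zeta)=\Lambda_e(t,X+\zeta_e)$ if $X+\zeta_e\in\Omega_t$, and $\Lambda(\zeta)=0$ otherwise. Let $\Lambda_*=o(1)$ be a bound for all the $\Lambda_e$. By uniform integrability,
\[ \omega:=\Lambda_*+\max_e\E\big[|W_e|^4\min(1,\Lambda_*|W_e|)\big]\to0 .\]
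We shall show that
\begin{equation}\label{oneedge}
\mathcal E\phi\ge-C\omega\,\E_e\Lambda(W_e^t)^4 .
\end{equation}
Summing over $e$ and using (c), we then get $\frac d{dt}\E F(t,W^t)\ge-h_N(t)-C\omega$, and the lemma follows.

Since $F=\psi^{12}$, condition (a) gives $|\cK_e\phi|\le C\phi^{2/3}\Lambda^2$ everywhere. By Young's inequality,
\begin{equation}\label{young}
(1-t\cK_e)\phi(\zeta)\ge-Ct\,\Lambda(\zeta)^6\qquad\text{for all }\zeta .
\end{equation}
Note also that $t\,\E_e\Lambda(W_e)^6\le\Lambda_*^2\,\E_e\Lambda(W_e^t)^4$. If $X\notin\operatorname{supp}\psi(t,\cdot)$, then $\phi$ vanishes near $0$, and \eqref{oneedge} follows from \eqref{young}.

Suppose now that $X\in\operatorname{supp}\psi(t,\cdot)$. We have $\PP(|W_e^t|\le2)\ge1/2$. So by (b), there is a point $\zeta_0$ with $|\zeta_0|\le2$ such that $\ell=\Lambda(\zeta_0)$ satisfies $0<\ell^4\le2\,\E_e\Lambda(W_e^t)^4$. By (a) at this point, the derivatives of $\phi$ of order $n\le5$ are $O(\ell^n)$ on the disc $|\zeta|\le1/(2\ell)$, for $N$ large. Let $\phi_4$ be the Taylor polynomial of degree $4$ of $\phi$ at $0$. Then
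\[ \mathcal E\phi=\mathcal E(\phi-\phi_4)=\E_e\big[(1-t\cK_e)(\phi-\phi_4)(W_e)\big].\]
On the disc, Taylor's formula bounds the integrand by $C\ell^5(|\zeta|+|\zeta|^5)$. Outside the disc, $|(1-t\cK_e)\phi_4(\zeta)|\le C\ell^4|\zeta|^4$, and we use \eqref{young} for $\phi$. Altogether, $\mathcal E\phi\ge-C\omega\ell^4-Ct\,\E_e\Lambda(W_e)^6$, which gives \eqref{oneedge}. \qed

\end{document}
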